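\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Symplectomorphism groups and isotropic skeletons\\
of arbitrary closed symplectic 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Coffey, Hind--Ivrii and Giroux, a closed symplectic 4--manifold with
rational symplectic class contains an isotropic skeleton whose orbit has the
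weak homotopy type of the symplectomorphism group. We prove this for every closed
symplectic 4--manifold. The complement of the skeleton becomes a plumbing of disc
bundles, and we show that its compactly supported symplectomorphism group is
weakly contractible. When the complement is a single disc bundle we prove more:
every germ of a symplectic embedding along the skeleton extends to a
symplectomorphism, so the orbit is the space of all germs. This stronger
statement fails for almost every linear symplectic 4--torus.
\end{abstract}

\section{Introduction}

\subsection{Surfaces}

Let $\Gamma$ be a graph which cuts a closed symplectic surface into discs. The
compactly supported symplectomorphisms of a disc form a contractible group. Up to
homotopy, a symplectomorphism of the surface therefore carries the same
information as its germ along $\Gamma$. If there is only one disc, a count of
Euler characteristic and area shows in addition that every germ of a symplectic
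embedding along $\Gamma$ comes from a symplectomorphism. This paper is about the
4--dimensional versions of these two facts.

\subsection{Skeletons in dimension four}

Let $(M,\omega)$ be a closed connected symplectic 4--manifold and $\cS(M)$ its
symplectomorphism group. For a compact set $L\subset M$, write $\cG$ for the
space of germs along $L$ of symplectic embeddings into $M$, and
$\cL\subset\cG$ for the orbit of the inclusion under $\cS(M)$.

A \emph{Biran decomposition} presents $M$ as the disjoint union of an isotropic
skeleton $L$ and a standard symplectic disc bundle $E$ over a surface $\Sigma$
dual to a multiple of $[\omega]$. Coffey \cite{Co} proved that $\cS(M)$ then
fibers, up to homotopy, over $\cL$, with fiber the space of symplectic surfaces
in $E$ homologous to $\Sigma$. He showed that this fiber is weakly contractible
when $\Sigma$ is a sphere, and Hind and Ivrii \cite{HI} showed it in every genus.
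Biran \cite{Bi} constructed these decompositions for projective manifolds, and
Giroux \cite{Gi} whenever $[\omega]$ is rational. Together these results give
$\cS(M)\simeq\cL$ if $[\omega]$ is proportional to a rational class. For all
other classes no surface $\Sigma$ can exist. Our main theorem removes the
hypothesis.

\begin{theorem}\label{main}
Every closed connected symplectic 4--manifold $M$ contains an isotropic skeleton
$L$ such that the orbit map $\cS(M)\to\cL$ is a weak homotopy equivalence and
$\cL$ is a union of components of $\cG$. In particular, the identity component of
$\cS(M)$ is weakly homotopy equivalent to the space of germs isotopic to the
inclusion.
\end{theorem}

The definition of $\cL$ refers to $\cS(M)$, and one would prefer to use $\cG$. In
Coffey's setting this is always possible.

\begin{theorem}\label{all}
For every Biran decomposition of a closed connected symplectic 4--manifold, each
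germ in $\cG$ extends to a symplectomorphism of $M$, and $\cS(M)\to\cG$ is a weak
homotopy equivalence.
\end{theorem}

Here rationality cannot be dropped: by Proposition \ref{torus}, for almost every
linear symplectic form on $T^4$, every skeleton has germs which do not extend.

We replace $\Sigma$ by a nodal curve $D$ with real weights, a \emph{singular
polarization} in the sense of Opshtein \cite{Op} (see also \cite{OS}). The proofs
in \cite{Co,HI} compactify $E$ to a ruled surface, which is no longer possible.
We compactify only away from the nodes, and use linking numbers to show that the
holomorphic spheres there persist. An extension of the inflation argument of Hind
and Ivrii \cite[\S7]{HI}, which has its origin in work of Lalonde and McDuff,
then pushes any family of symplectomorphisms into star-shaped domains around the
nodes. There Gromov's theorem applies. To make the skeleton isotropic we adapt
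Giroux's argument to several sections with real weights. Theorem \ref{all} uses a
method familiar from the study of symplectic fillings, due to McDuff and
Ohta--Ono: close up the unknown piece and recognize a ruled surface.

\section{Definitions and precise statements}

\subsection{Germs and Kan complexes}

As in \cite{Co}, spaces of germs are simplicial sets. An $n$--simplex of $\cG$ is
a continuous family $e_x\colon U\to M$, $x\in\Delta_n$, of symplectic embeddings
of a neighborhood $U$ of $L$. Two families are identified if they agree on a
smaller neighborhood. The simplex belongs to $\cL$ if each germ $e_x$ extends to
a symplectomorphism of $M$. The orbit map is defined on the singular complex
$\Delta(\cS(M))$.

We write $\cS_c$ for compactly supported symplectomorphisms. A compact family of
compactly supported objects is always understood to be supported in one compact
set.

\subsection{Decompositions}

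Angles take values in $\R/\Z$. Let $D=\Sigma_1\cup\dots\cup\Sigma_N$ be a union
of closed connected embedded symplectic surfaces in a symplectic 4--manifold
$(E,\omega)$, meeting transversally and without triple points, and let
$a_1,\dots,a_N>0$. The following local model is Opshtein's \cite[\S3]{Op}.

\begin{definition}
A primitive $\lambda$ of $\omega$ on $E\setminus D$ is \emph{adapted} if:
\begin{enumerate}
\item A neighborhood of $\Sigma_i$ is identified with a neighborhood of the zero
section of a Hermitian line bundle with projection $p_i$, so that
$\lambda=(R_i-a_i)A_i+p_i^*\beta_i$. Here $R_i$ is the squared norm, $A_i$ is a
connection form of period 1, and $\beta_i$ is a 1--form on $\Sigma_i$ minus the
nodes.
\item Near a point of $\Sigma_i\cap\Sigma_j$ the two fiber coordinates
$(R_i,\vartheta_i)$, $(R_j,\vartheta_j)$ form a chart in which $p_i,p_j$ are the
coordinate projections and
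$\lambda=(R_i-a_i)\,d\vartheta_i+(R_j-a_j)\,d\vartheta_j$.
\end{enumerate}
Let $V$ be the Liouville field, $\iota_V\omega=\lambda$. We call $E$ a
\emph{plumbed disc bundle} over $D$ if every trajectory of $V$ exists for all
negative time and reaches $D$ in finite positive time.
\end{definition}

\begin{definition}
A \emph{decomposition} of $M$ is a splitting $M=L\sqcup E$ in which $E$ is a
plumbed disc bundle and $L$ is the skeleton of a Weinstein domain in
$(M,\omega)$. We call $L$ an \emph{isotropic skeleton} of $M$.
\end{definition}

Thus, as in \cite{Gi}, $L$ is a compact union of finitely many embedded isotropic
open cells. If $N=1$ then $E$ is Biran's standard disc bundle. The proofs of
Theorem \ref{all} and Lemma \ref{lift} use only the structure of $M\setminus L$,
so they apply equally to the cell complexes of \cite{Bi,Co}.

\subsection{Precise statements, and the reduction to them}

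\begin{theorem}[Contractibility]\label{contr}
Let $E$ be a plumbed disc bundle in which every $\Sigma_i$ has positive genus.
Then $\cS_c(E)$ is weakly contractible.
\end{theorem}

\begin{theorem}[Transitivity]\label{trans}
If $M\setminus L$ is a standard disc bundle over a connected surface, then every
germ in $\cG$ extends to a symplectomorphism of $M$.
\end{theorem}

\begin{theorem}[Existence]\label{exist}
Every closed connected symplectic 4--manifold has a decomposition in which the
$\Sigma_i$ have positive genus and are linearly independent in $H_2(M;\R)$.
\end{theorem}

The first two are proved in Section \ref{proofs} and the third in Section
\ref{existence}.

\begin{lemma}\label{lift}
Let $M\setminus L=E$ be a plumbed disc bundle and $(e_x)$ a simplex of $\cG$.
Suppose that either (i) every $e_x$ extends to a symplectomorphism, or (ii) one
$e_{x_0}$ does, and the $[\Sigma_i]$ are linearly independent. Then the simplex
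lifts to $\Delta(\cS(M))$.
\end{lemma}

\begin{proof}
Smooth isotopy extension gives a continuous family of diffeomorphisms $\Phi_x$ of
$M$, equal to $e_x$ near $L$, with $\Phi_{x_0}$ symplectic. The class
\[
\delta_x=[\Phi_x^*\omega-\omega]\in H^2_c(E;\R)\cong H_2(D;\R)
\]
is continuous in $x$, vanishes at $x_0$, and maps to zero in $H_2(M;\R)$. In case
(ii) it is therefore zero. In case (i), $\delta_x=[h^*\omega-\omega]$ for some
compactly supported diffeomorphism $h$ of $E$. These fall into countably many
isotopy classes, so $\delta_x$ is constant, and again zero. Now correct $\Phi_x$
away from $L$ by Moser's lemma with parameters.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{all}]
By case (i), $\cL$ is the quotient of the simplicial group $\Delta(\cS(M))$ by
the subgroup $\Delta(\cS_c(E))$. So the orbit map is a Kan fibration with that
fiber \cite[\S18]{May}. By Theorem \ref{contr} it is a weak equivalence whenever
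all genera are positive. Theorem \ref{main} follows from Theorem \ref{exist} and
case (ii).

For a Biran decomposition $\Sigma$ is connected, since $L$ has codimension at
least 2. We have $\cS(M)\simeq\cL$ by the above, or by \cite{Co} if $\Sigma$ is a
sphere, and $\cL=\cG$ by Theorem \ref{trans}.
\end{proof}

\subsection{Applications, and the role of the hypotheses}

Gromov's computation of $\cS(\CP^2)$ \cite{Gr} and Theorem \ref{all} give:

\begin{corollary}
Let $L$ be the skeleton of the Biran decomposition of $\CP^2$ along a smooth
curve of any degree. The space of all germs along $L$ of symplectic embeddings
into $\CP^2$ is weakly homotopy equivalent to $PU(3)$. In particular it is
connected.
\end{corollary}

For a conic, $L=\mathbb{RP}^2$ and this is known; see \cite{Co,LW}.

The genus hypothesis in Theorem \ref{contr} cannot be omitted when there are
nodes. The complement of a point in the monotone $S^2\times S^2$ is a plumbed
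disc bundle over $S^2\vee S^2$. Here $\cL$ is connected, while $\cS(M)$ is not.

\begin{proposition}\label{torus}
For almost every linear symplectic form on $T^4$, every decomposition has
$\cL\neq\cG$.
\end{proposition}

\begin{proof}
We may take $\omega=h^*\omega_0$ with $h\in SL_4(\R)$. Fix $u\in Sp_4(\R)$ with
$u^m\to\infty$. By Poincar\'e recurrence on $SL_4(\R)/SL_4(\Z)$, for almost every
$h$ there are $m_n\to\infty$ and $A_n\in SL_4(\Z)$ with $u^{m_n}hA_n\to h$. Thus
$A_n\to\infty$ and $A_n^*\omega\to\omega$. For almost every $h$, too, the six
periods of $\omega$ are rationally independent, so that a rational linear map
which kills $[\omega]$ is zero.

This has two consequences. First, $A_n^*[\omega]\ne[\omega]$ once $A_n\neq\pm1$.
Second, $H^2(T^4;\R)$ restricts to zero on a Weinstein neighborhood of $L$. So
$A_n^*\omega-\omega$ is exact and small there, and for large $n$ Moser's lemma
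perturbs $A_n$ near $L$ to a symplectic embedding. Every neighborhood of $L$
carries $H_1(T^4)$, since loops can be moved off $D$ and then pushed along $-V$.
An extension of our germ would thus act on cohomology as $A_n$ does, and could
not be symplectic.
\end{proof}

\section{A partial compactification of the plumbing}\label{model}

\subsection{Discs and kites}

Fix a plumbed disc bundle $E$, and put $\sigma=\omega|_D$. Following $V$ forward
defines a deformation retraction $\pi\colon E\to D$. If all genera are positive,
it follows that $\pi_2(E)=0$.

Near $\Sigma_i$ the function $s_i=1-R_i/a_i$ satisfies $Vs_i=s_i$. We extend it
to $\pi^{-1}(\Sigma_i)$ by this equation. Away from the nodes, $V$ is rotation
invariant, and in polar coordinates it is smooth up to $R_i=0$ and transverse to
it. So over the smooth part of $D$, the map $\pi$ is a smooth bundle of open
symplectic discs $F_q$, and
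\[
\lambda=s_i\alpha_i,\qquad 0<s_i\le1,\qquad d\alpha_i=\pi^*\sigma,
\]
where $-\alpha_i/a_i$ is a connection form.

Near a node, put $v=\min(s_i,s_j)/\max(s_i,s_j)$. This function is constant on
trajectories. For some $c_0<1$, the backward flow extends the chart at each node
to the region $0<s_i,s_j\le1$, $v>c_0$. These regions are disjoint, and on them
\[
\lambda=-a_is_i\,d\vartheta_i-a_js_j\,d\vartheta_j .
\]
For $c_0<c<1$ we call $\{v>c\}$ a \emph{kite}. Its image in the
$(R_i,R_j)$--plane is convex and contains the origin, so a kite is
symplectomorphic to an open star-shaped domain in $\R^4$. Let $K(c)$ be the union
of the kites and $B(c)=D\setminus K(c)$. Then $B(c)$ is a compact surface, which
grows with $c$, and $\pi^{-1}B(c)=E\setminus K(c)$. We fix $c_0<c_1<c_2<c_3<1$.

\subsection{The end}

Define $s=s_i$ on $\pi^{-1}(\Sigma_i)\setminus K(c_3)$. Extend it smoothly over
each kite as a function of $(s_i,s_j)$ which is homogeneous of degree one, has
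nonnegative partial derivatives, and is at least $\max(s_i,s_j)$. The compact
sets $\{s\ge r\}$ exhaust $E$. The end $\{s\le\frac12\}$ is part of the
symplectization of a closed contact manifold, with contact form
$\alpha=\lambda/s$. The Reeb field $X$ rotates the discs $F_q$ over $B(c_3)$, and
in a kite
\begin{equation}\label{reeb}
X=-\frac1{a_i}\frac{\partial s}{\partial s_i}\,\partial_{\vartheta_i}
-\frac1{a_j}\frac{\partial s}{\partial s_j}\,\partial_{\vartheta_j}.
\end{equation}

Fix a compatible almost complex structure $J_0$ on $E$ for which the $F_q$,
$q\in B(c_3)$, are holomorphic. On the end we require it to be cylindrical: it is
$V$--invariant, sends $V$ to $X$, and preserves the contact planes. Over $B(c_3)$
we require its restriction to the contact planes to be pulled back from $D$. Note
that $d\alpha\ge0$ on complex lines in the end.

Over the interior of $B(c_3)$ the end is now a punctured disc bundle in a
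Hermitian holomorphic line bundle. Its fiber coordinate $w$ satisfies
$|w|^2=s^{\nu}$, where $\nu>0$ depends only on $a_i$. Add the zero section $Z$,
and put
\[
\bar E=E\cup Z .
\]
This is an almost complex manifold, noncompact if $D$ has nodes, and $Z=\{s=0\}$
is a properly embedded complex curve in it. We identify $Z$ with the interior of
$B(c_3)$, and extend $\pi$ accordingly. For $q\in Z$ the disc $F_q$ closes up to
a holomorphic sphere $\bar F_q$ with trivial normal bundle.

\section{Inflation on a plumbing}

We need to add a large area form from the base while keeping both the end and the
shape of the kites.

\begin{lemma}\label{infl}
For every $\eps>0$ there are a closed 2--form $\theta$ and an isotopy $\psi_t$,
$0\le t<1$, of $E$, supported in a fixed compact set, such that $\psi_0=\id$ and:
\begin{enumerate}
\item $\psi_t^*\omega=(1-t)\omega+t\theta$.
\item On $\{s\ge\eps/2\}$ we have $\theta=\pi^*\beta$, where $\beta\ge0$ is a
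2--form on $D$ which is positive on $B(c_1)$ and supported in the interior of
$B(c_2)$.
\item Over a fixed neighborhood of $B(c_1)$, each $\psi_t$ preserves every fiber
of $\pi$.
\end{enumerate}
In particular $\theta-\omega$ has a compactly supported primitive.
\end{lemma}

\begin{proof}
Take $\delta$ much smaller than $\eps$. Let $\rho\colon(0,1]\to(0,1]$ be smooth
and nondecreasing, with $\rho(x)=x$ near 0 and $\rho(x)=1$ for $x\ge\delta$. Let
$\kappa$ be smooth and nondecreasing on $[c_1,1]$, with $\kappa(v)=v$ near $c_1$
and $\kappa=1$ near $[c_2,1]$. Choose a smooth function $h(x,v)$ on
$(0,1]\times[c_1,1]$, nondecreasing in $v$, with
\[
\begin{array}{ll}
h=v\rho(x)\ \text{ near } v=c_1,\qquad & h=\rho(xv)\ \text{ near } v=1,\\[2pt]
h=xv\ \text{ for small } x, & h=\kappa(v)\ \text{ for } x\ge3\delta .
\end{array}
\]
These requirements agree where they overlap. They can be met locally in $x$
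because $c_1\rho(x)<\rho(x)$, and they are convex, so a partition of unity in $x$
gives $h$.

Outside $K(c_1)$, let $\psi_t$ move points along the trajectories of $V$ by
$s_i\mapsto(1-t)s_i+t\rho(s_i)$. On the half of a kite where $s_j\le s_i$, let it
fix the angles and act by
\[
(s_i,s_j)\longmapsto(1-t)(s_i,s_j)+t\bigl(\rho(s_i),\,h(s_i,s_j/s_i)\bigr).
\]
The definitions agree near $v=c_1$ and near $v=1$. The displayed map is
triangular with positive diagonal derivatives, and is a bijection of the half
kite. Near $\Sigma_i$ it multiplies $R_i$ by $1-t$. Hence $\psi_t$ is a
diffeomorphism, also along $D$, and (3) holds.

The form $\psi_t^*\lambda$ is affine in $t$, so (1) defines $\theta$. Where
$s\ge\eps/2$ we get $\theta=d\alpha_i=\pi^*\sigma$ outside $K(c_1)$, and
$\theta=-a_j\kappa'(v)\,dv\wedge d\vartheta_j=\pi^*(\kappa'\sigma)$ on the half
kite. This is (2).
\end{proof}

\section{$J$--holomorphic spheres in the partial compactification}

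In this section all $\Sigma_i$ have positive genus. Let $P$ be a closed ball of
positive dimension and $\phi_b$, $b\in\partial P$, a smooth family in $\cS_c(E)$.
Extend $J_b=(\phi_b)_*J_0$ to a smooth family of compatible structures indexed by
$b\in P$, all equal to $J_0$ on a region $\{s\le\eps_1\}$ with
$\eps_1<\frac12$. They extend to $\bar E$.

\begin{proposition}\label{spheres}
For each $b\in P$ and $q\in Z$ there is a unique $J_b$--holomorphic sphere
$C_{b,q}\subset\bar E$ through $q$ homotopic to $\bar F_q$. It is embedded, meets
$Z$ only at $q$ and transversally, and depends smoothly on $(b,q)$. For fixed $b$
these spheres foliate an open set. For $b\in\partial P$ we have
$C_{b,q}=\phi_b(\bar F_q)$.
\end{proposition}

Let $\mathcal M$ be the space of pairs $(b,C)$, where $C$ is an unparametrized
$J_b$--sphere homotopic to some $\bar F_q$. No nonconstant sphere lies in $Z$,
and $C\cdot Z=1$. So $C$ meets $Z$ once, transversally, at a point $q(C)$. The
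difficulty is that $C$ might escape along the part of the end which has not been
compactified.

\subsection{The main geometric lemma}

\begin{lemma}\label{confine}
Let $(b_n,C_n)\in\mathcal M$ with $q(C_n)\to q\in Z$, and let $U$ be a disc about
$q$ with compact closure in $Z$. Then there is $\eps>0$ such that
$C_n\cap\{s\le\eps\}\subset\pi^{-1}(U)$ for all large $n$. Moreover these $C_n$
have bounded area in any fixed metric on $\bar E$.
\end{lemma}

\begin{proof}
Let $q$, and all the $q(C_n)$, lie over $\Sigma_i$. Then
$C_n\cdot\Sigma_j=\delta_{ij}$. By Stokes' theorem for $\lambda$, the
$\omega$--area of $C_n\setminus Z$ is $\sum_ja_j\,C_n\cdot\Sigma_j=a_i$.

\paragraph{Energy.} For $r\le\eps_1$ put
\[
T_n(r)=a_i+\int_{C_n\cap\{0<s\le r\}}d\alpha .
\]
This is nondecreasing and at least $a_i$. At a regular level it is the integral
of $\alpha$ over $C_n\cap\{s=r\}$, oriented as the boundary of the sublevel set.
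So $rT_n(r)$ is the $\omega$--area of that set, and $T_n\le a_i/\eps_1$. The form
$d\bigl((1+(s/r)^\nu)\alpha\bigr)$ is smooth along $Z$ and tames $J_0$ on
$\{s\le r\}\subset\bar E$, and
\begin{equation}\label{area}
\int_{C_n\cap\{s\le r\}}d\bigl((1+(s/r)^\nu)\alpha\bigr)=2T_n(r)-a_i\le
2a_i/\eps_1 .
\end{equation}
With the bound on $\omega$--area, this shows that the second assertion follows
from the first.

Suppose the first fails. After passing to a subsequence there are $\delta_n\to0$
with $C_n\cap\{s\le\delta_n\}\not\subset\pi^{-1}(U)$. The number of disjoint
intervals $[r,4r]$ which fit in $[\delta_n,\eps_1]$ tends to infinity. So we can
choose one, with regular endpoints, such that $T_n(4r_n)-T_n(r_n)\to0$.

\paragraph{A level close to Reeb orbits.} Rescale by $s\mapsto s/r_n$. The parts
of $C_n$ in $\{1\le s\le4\}$ are compact curves of genus zero in a fixed piece of
the symplectization, with boundary on its boundary. Their areas are bounded by
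\eqref{area}. Under exactly these hypotheses, Fish's target-local compactness
theorem \cite{Fi} gives a subsequence which Gromov converges to a nodal curve,
once the part in a thin collar of the boundary is discarded.

The form $d\alpha$ vanishes on the limit, which is therefore tangent to the span
of $V$ and $X$. Choose a level $\varrho\in(2,3)$ which is regular for the limit
and avoids its nodes and constant components. For large $n$, each of the oriented
circles $\gamma_1,\dots,\gamma_m$ of $C_n\cap\{s=\varrho r_n\}$ is then
$C^1$--close, after rescaling, to a positively traversed closed Reeb orbit.

\paragraph{There is only one circle.} Let $\gamma\subset E\setminus D$ be a loop
which is contractible in $E$. Define $\ell_j(\gamma)$ to be the intersection
number of $\Sigma_j$ with a disc bounded by $-\gamma$. It is well defined since
$\pi_2(E)=0$. Every closed Reeb orbit $\gamma$ lies in a disc $F_{q'}$ or in a
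kite, so it is contractible. By \eqref{reeb} and the inequality
$s\ge\max(s_i,s_j)$, it satisfies
\begin{equation}\label{link}
\ell_j(\gamma)\ge0\ \text{ for all } j,\qquad \sum_j\ell_j(\gamma)\ge1,\qquad
\int_\gamma\alpha\le\sum_ja_j\ell_j(\gamma).
\end{equation}
Capping off the planar surface $C_n\cap\{s\ge\varrho r_n\}$ gives a union of
spheres in $E$, and these are null-homotopic. Hence
\[
\ell_j(\gamma_1)+\dots+\ell_j(\gamma_m)=C_n\cdot\Sigma_j=\delta_{ij}.
\]
By \eqref{link}, $m=1$ and the limiting orbit has action at most $a_i$. Thus
$C_n\cap\{s\le\varrho r_n\}$ is a disc containing $q(C_n)$, and
$T_n(4r_n)\to a_i$.

\paragraph{The disc stays over $U$.} After rescaling, the sets
$C_n\cap\pi^{-1}(U)\cap\{s<4r_n\}$ are closed analytic curves in a fixed
holomorphic disc bundle over $U$, and \eqref{area} bounds their areas. By
Bishop's theorem \cite[\S\S15.5, 16.1]{Ch}, a subsequence converges to an
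analytic curve, both as currents and locally in the Hausdorff sense. The
integrals of $\pi^*\sigma=d\alpha$ are at most $T_n(4r_n)-a_i\to0$, so the limit
is a locally finite union of fibers.

Choose a smaller disc $U'\ni q$ whose boundary avoids these fibers. For large
$n$, the connected set $C_n\cap\{s\le\varrho r_n\}$ meets $\pi^{-1}(U')$ and
misses $\pi^{-1}(\partial U')$. So it lies over $U'$. Since
$\varrho r_n\ge\delta_n$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spheres}]
A sphere in $\mathcal M$ is simple, since it meets $Z$ once. It has square 0 and
Chern number 2. By adjunction and positivity of intersections \cite[\S2.6]{MS},
it is embedded, and distinct spheres with the same $b$ are disjoint. An embedded
sphere with trivial normal bundle is regular for every almost complex structure,
and its deformations foliate a neighborhood \cite{HLS}. So the map
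$\mathcal M\to P\times Z$, $(b,C)\mapsto(b,q(C))$, is an injective local
diffeomorphism.

It is also proper. Indeed, if $(b_n,q(C_n))$ converges, then by Lemma
\ref{confine} the $C_n$ stay in a compact set and have bounded area. A
subsequence Gromov converges to a nodal sphere. Exactly one nonconstant component
meets $Z$. Any other would be a sphere in $E$ of positive $\omega$--area, whereas
$\pi_2(E)=0$. So the limit is in $\mathcal M$.

Finally, for $b\in\partial P$ the sphere $\phi_b(\bar F_q)$ is
$J_b$--holomorphic. It agrees with $\bar F_q$ near $q$, so it is homotopic to
$\bar F_q$. Thus the image meets every component of $P\times Z$, and the map is a
diffeomorphism.
\end{proof}

\subsection{Straightening the spheres}

The next lemma plays the role of the straightening in \cite[\S6]{HI}. Put
$B=B(c_2)$. From now on $\pi^{-1}(B)$ denotes the preimage in $E$.

\begin{lemma}\label{straight}
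There are $\eps>0$ and a smooth family of embeddings
$f_b\colon\pi^{-1}(B)\to E$, $b\in P$, such that:
\begin{enumerate}
\item $f_b$ is the identity where $s\le\eps$, and maps the rest into
$\{s>\eps\}$.
\item $f_b^*\omega$ is positive on each $F_q$, and gives it the same area as
$\omega$ does.
\item For $b\in\partial P$, $f_b$ is the restriction of $\phi_b$, and
$\phi_b=\id$ on $\{s\le\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a short vector $\xi\in T_qZ$, let $\Pi_\xi$ be parallel transport in the line
bundle along the geodesic which $\xi$ generates. As $P\times B$ is compact, the
part of $C_{b,q}$ where $s$ is small is, uniformly, a graph
$w\mapsto\Pi_{\xi(w)}w$ over the fiber at $q$. Here $\xi=\xi_{b,q}$ is smooth and
$\xi(0)=0$. Replace $\xi$ by $\chi(|w|/\delta)\xi$, where $\chi=0$ on
$[0,\frac12]$ and $\chi=1$ on $[1,\infty)$.

Use polar coordinates $(r,\vartheta)$ for $w$. Uniformly in $\delta$, the new
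$\xi$ has bounded $r$--derivative, and is $O(r)$ together with its first
derivatives in $q$ and $\vartheta$. The map $(q,w)\mapsto\Pi_\xi w$ preserves
$r$, and on each circle bundle it is $O(r)$--close to the identity in $C^1$. So
it is an embedding for small $r$. Since $\omega=ds\wedge\alpha+s\,\pi^*\sigma$
and $s=r^{2/\nu}$, on the new graphs
\[
\omega(\partial_r,\partial_\vartheta)
=\frac{2s}{\nu r}\bigl(a_i+O(r)\bigr)+s\,O(r)>0 .
\]
For small $\delta$ we thus obtain disjoint symplectic discs, parametrized by the
identity near their ends. Nothing has changed for $b\in\partial P$.

It remains to extend the parametrizations over the discs, agreeing with $\phi_b$
on $\partial P\times B$. This is possible because the diffeomorphisms of a disc
which are the identity near its boundary form a contractible group \cite{Sm}. The
areas are $a_i$ by Stokes' theorem, as before, and (1) and (3) hold for small
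$\eps$.
\end{proof}

\section{Proofs of contractibility and transitivity}\label{proofs}

\subsection{$\cS_c(E)$ is weakly contractible}

\begin{proof}[Proof of Theorem \ref{contr}]
We must show that a family $\phi_b\in\cS_c(E)$, $b\in\partial P$, is
null-homotopic, and we may assume it is smooth. Take $f_b$ and $\eps$ from Lemma
\ref{straight}, and then $\theta$, $\beta$ and $\psi_t$ from Lemma \ref{infl}.
Put $\eta_b=f_b^*\omega$.

\paragraph{We inflate.} Define $\theta_b$ to be $\theta$ on $\{s\le\eps\}$. On
$\{s\ge\eps/2\}$ define it to be $(f_b)_*\pi^*\beta$, extended by zero. The
definitions agree on the overlap, $\theta_b$ is closed, and
$f_b^*\theta_b=\theta$. For $b\in\partial P$ we have $\phi_b^*\theta_b=\theta$ on
all of $E$. The class of $\theta_b-\omega$ in $H^2_c(E)$ vanishes for these $b$,
and by Cartan's formula it is independent of $b$.

The forms $(1-t)\omega+t\theta_b$, $0\le t<1$, are symplectic. On $\{s\le\eps\}$
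they equal $\psi_t^*\omega$. Elsewhere $\theta_b^2=0$, and
$\omega\wedge\theta_b\ge0$ because $\eta_b$ is positive on the fibers.

\paragraph{We make the form standard away from the kites.} Choose $c'>c_1$ so
close to $c_1$ that, over $B'=B(c')$, the form $\beta$ is positive and Lemma
\ref{infl}(3) holds. Let $\chi\colon B\to[0,1]$ equal 1 on $B'$ and have support
in $\{\beta>0\}$. We pull it back by $\pi$.

The form $\eta_b-\omega$ is supported in $\{s\ge\eps\}$ and has integral zero on
the fibers. By the Thom isomorphism it equals $d\zeta_b$, with $\zeta_b$
supported in $\{s\ge\eps/2\}$. We take $\zeta_b$ smooth in $b$ and zero for
$b\in\partial P$. For $0\le\tau\le1$, the form
$\eta_{b,\tau}=\eta_b-\tau\,d(\chi\zeta_b)$ restricts on each fiber to a convex
combination of $\eta_b$ and $\omega$. On the compact set
$\operatorname{supp}\chi\cap\{s\ge\eps/2\}$, therefore,
\begin{equation}\label{thurston}
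\bigl((1-t)\eta_{b,\tau}+t\theta\bigr)^2
=(1-t)\bigl((1-t)\,\eta_{b,\tau}^2+2t\,\eta_{b,\tau}\wedge\pi^*\beta\bigr)
\end{equation}
is positive for all $b$ and $\tau$ if $t=t_0$ is close enough to 1.

Put $t(\tau)=t_0\min(\tau,1)$, and define
\[
\Omega_{b,\tau}=
\begin{cases}
(1-t(\tau))\,\omega+t(\tau)\,\theta_b, & 0\le\tau\le1,\\
\Omega_{b,1}-(\tau-1)(1-t_0)\,(f_b)_*d(\chi\zeta_b), & 1\le\tau\le2 .
\end{cases}
\]
These forms are symplectic, and they differ from $\omega$ by differentials of
compactly supported forms. They satisfy
\begin{equation}\label{two}
\phi_b^*\Omega_{b,\tau}=\psi_{t(\tau)}^*\omega\quad(b\in\partial P),\qquad
f_b^*\Omega_{b,2}=\psi_{t_0}^*\omega\ \text{ on }\pi^{-1}(B')\quad(b\in P).
\end{equation}

\paragraph{We apply Moser's lemma.} It gives compactly supported diffeomorphisms
$\Psi_{b,\tau}$ with $\Psi_{b,0}=\id$ and
$\Psi_{b,\tau}^*\omega=\Omega_{b,\tau}$. By the first identity in \eqref{two},
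\[
\phi_{b,\tau}=\Psi_{b,\tau}\circ\phi_b\circ\psi_{t(\tau)}^{-1},\qquad
b\in\partial P,
\]
is a homotopy of our family in $\cS_c(E)$. By the second, the maps
\[
e_b=\Psi_{b,2}\circ f_b\circ\psi_{t_0}^{-1}\colon\pi^{-1}(B')\to E,\qquad
b\in P,
\]
are symplectic embeddings. They are the identity where $s$ is small, and for
$b\in\partial P$ they are the restrictions of the $\phi_{b,2}$.

Fix $b_0\in\partial P$, and differentiate $e_b$ along the segments from $b_0$. We
obtain closed 1--forms on $\pi^{-1}(B')$ which vanish where $s$ is small. The
fibers are discs, so these forms have unique primitives which vanish there too.
Cut the primitives off near $\partial B'$ and use them as Hamiltonians on the
images of the embeddings. This gives $g_b\in\cS_c(E)$, $b\in P$, with
$g_b\circ e_{b_0}=e_b$ over a neighborhood of $B(c_1)$.

\paragraph{We apply Gromov's theorem.} For $b\in\partial P$, the
symplectomorphism
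\[
h_b=\phi_{b_0,2}^{-1}\circ g_b^{-1}\circ\phi_{b,2}
\]
is the identity over a neighborhood of $B(c_1)$ and where $s$ is small. So it is
compactly supported in $K(c_1)$, and it preserves each kite. The group $\cS_c$ of
an open star-shaped domain in $\R^4$ is weakly contractible
(\cite{Gr}, \cite[Theorem 9.5.2]{MS}). Hence $h_b$ extends over $P$, and so does
$\phi_{b,2}=g_b\circ\phi_{b_0,2}\circ h_b$.
\end{proof}

\subsection{For a Biran decomposition, $\cS(M)$ acts transitively on germs}

We use two known results.
\begin{itemize}
\item[(A)] A minimal closed symplectic 4--manifold with $c_1^2<0$ or
$c_1\cdot[\omega]>0$ is a standard $\CP^2$ or a symplectic $S^2$--bundle over a
surface (Liu \cite{Liu}, Ohta--Ono \cite{OO}; see also \cite{MSs}).
\item[(B)] In a symplectic $S^2$--bundle with fiber class $F$, let $Z$ be a
connected symplectic surface with $Z\cdot F=1$ and $Z^2<0$. For every tame $J$
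which makes $Z$ holomorphic, the $J$--spheres in class $F$ are the fibers of a
fibration having $Z$ as a section \cite[\S4]{HI}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{trans}]
Scale $\omega$ so that $a_1=1$. Let $g$ be the genus of $\Sigma$ and
$k=\Sigma^2=\omega(\Sigma)>0$. Represent the germ by an embedding $e$ defined
near $W=L\cup\{s\le\eps_0\}$, and put $E'=M\setminus e(L)$. This is connected,
since $\partial W$ is, and $e$ identifies its end with that of $E$. Adding $Z$ as
in Section \ref{model} gives closed manifolds $\bar E$ and $\bar E'$.

On both, replace $\omega$ near $Z$ by $d(\mu(s)\alpha)$, where $\mu'>0$,
$\mu(s)=r+s^\nu$ near 0 for a small $r>0$, and $\mu(s)=s$ for $s\ge\eps_0$. We
get symplectic forms $\bar\omega$ and $\bar\omega'$ which tame $J_0$ on the end.
The manifold $\bar E$ is ruled, with
\[
Z^2=-k,\quad Z\cdot\Sigma=0,\quad \mathrm{PD}[\bar\omega]=\Sigma-rZ,\quad
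c_1^2=8(1-g),
\]
and $c_1\cdot[\bar\omega]=(1-r)(2-2g)+(1+r)k$.

\paragraph{The homology of $\bar E'$.} Both manifolds arise from $M$ by the same
local operation, performed on $W$ and on $e(W)$. Choose almost complex structures
and connections which correspond under $e$ and on the inserted piece. The
Chern--Weil integrals then show that $c_1^2$, $c_2$, $c_1\cdot[\bar\omega]$ and
$[\bar\omega]^2$ are the same for both. In particular $\bar E'$ has signature
zero.

Use real coefficients. The image of $H_2(W)$ in $H_2(M)$ is $\Sigma^\perp$, and
$\Sigma^2>0$. So $H_2(W)$ contains a negative definite subspace of dimension
$b^-(M)$. Its image under $e$ is a maximal negative definite subspace of
$H_2(M)$, and every cycle in $E'$ is orthogonal to it. Hence the intersection
form on $H_2(E')$ is positive semidefinite. But $H_2(E')$ maps onto
$Z^\perp\subset H_2(\bar E')$. Therefore $b^-(\bar E')=1$, and $b_2(\bar E')=2$.

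The classes $\mathrm{PD}[\bar\omega']$ and $Z$ have the same nondegenerate Gram
matrix and the same Chern numbers as their counterparts in $\bar E$. So we may
identify $H_2(\bar E';\R)$ with $H_2(\bar E;\R)$, respecting intersection
numbers, areas, $c_1$ and $Z$.

\paragraph{$\bar E'$ is ruled, with section $Z$.} If $g\ge2$ then $c_1^2\le-8$,
and if $g\le1$ then $c_1\cdot[\bar\omega']>0$. If $\bar E'$ is minimal, it is an
$S^2$--bundle by (A). If not, blow down once. This raises $c_1^2$ by one and
increases $c_1\cdot[\bar\omega']$, so the result is $\CP^2$ by (A). Again
$\bar E'$ is an $S^2$--bundle.

The classes of square zero are the multiples of $F=(\Sigma-Z)/k$ and of
$G=(\Sigma+Z)/2$. Both have positive area, and $c_1(F)=2$, $c_1(G)=2-2g$. So
either the fiber class is $F$, or $g=0$ and it is $G$. In the second case, if
$\bar E'=S^2\times S^2$ then $F$ is the class of the other ruling, and we use
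that one. Otherwise $\bar E'$ is the blow-up of $\CP^2$, with line class $H$ and
exceptional class $Q$. Then $G=H-Q$ and $F=(H+Q)/2$, so
\[
Z=G-\tfrac k2F=(1-\tfrac k4)H-(1+\tfrac k4)Q .
\]
Integrality forces $4\mid k$, and then $Z$ has negative area, which is absurd. So
we may take the fiber class to be $F$, and $F\cdot Z=1$.

\paragraph{The extension.} Apply (B) to a tame structure on $\bar E'$ which equals
$J_0$ on the end. The proof of Lemma \ref{straight}, with $B=\Sigma$ and no
parameters, turns the resulting fibration into a diffeomorphism
$f\colon E\to E'$. It equals $e$ on some region $\{s\le\eps\}$, and
$\eta=f^*\omega$ is positive on the fibers. Their $\eta$--area is
$\bar\omega'(F)+r=1$, so $\eta-\omega$ vanishes in $H^2_c(E)$.

Take $\theta$ from Lemma \ref{infl}; now $\beta=\sigma$ is everywhere positive.
As in the previous proof, $(1-t)\eta+t\theta$ is symplectic for $0\le t<1$. By
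the computation \eqref{thurston}, for $t_0$ near 1 the segment from
$(1-t_0)\eta+t_0\theta$ to $(1-t_0)\omega+t_0\theta=\psi_{t_0}^*\omega$ consists
of symplectic forms too. Moser's lemma gives a compactly supported $\Psi$ with
$\Psi^*\eta=\omega$. Then $f\circ\Psi$ and $e$ fit together to a
symplectomorphism of $M$.
\end{proof}

\section{Existence of decompositions}\label{existence}

We now prove Theorem \ref{exist}. Singular polarizations and their adapted forms
were constructed by Opshtein \cite{Op}. What we must add is a Weinstein structure
on the complement. As in Donaldson \cite{Do} and Giroux \cite{Gi}, it comes from
the logarithm of the norm of the defining sections.

We will use one identity repeatedly. Let $\varphi$ be a function and $\mu$ a
1--form such that $d\mu$ tames $J$, with Liouville field $V$. Then
\begin{equation}\label{lyap}
d\varphi(V)=d\mu(V,JV)-(\mu+d\varphi\circ J)(JV).
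\end{equation}
So $d\varphi(V)>0$ wherever $|\mu+d\varphi\circ J|$ is small compared with
$|d\varphi|$. How small depends only on the norms of $d\mu$ and $J$ and on the
taming constant.

\subsection{The curve $D$}

Let $N=b_2(M)$. Choose a linear space $\mathcal H\ni\omega$ of closed 2--forms
which maps isomorphically to $H^2(M;\R)$. Choose $v_1,\dots,v_N\in\mathcal H$
whose images in $\mathcal H/\R\omega$ are the vertices of a simplex with
barycenter 0. For a large integer $k$, let $\omega_i\in\mathcal H$ be an integral
form nearest to $k\omega+v_i$. Thus $\omega_i=k\omega+O(1)$. If the simplex was
chosen large enough, the images of the $\omega_i$ still span a simplex, in which
0 has barycentric coordinates $a_i\ge1/(2N)$. Hence
\[
\sum a_i\omega_i=k'\omega,\qquad \sum a_i=1,\qquad k'=k+O(1),
\]
and the $\omega_i$ form a basis of $\mathcal H$. It is enough to decompose
$(M,k'\omega)$.

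Fix an $\omega$--compatible $J$, and measure with the metric
$k\omega(\cdot,J\cdot)$. Let $\Lambda_i$ be a Hermitian line bundle with
curvature $-2\pi\sqrt{-1}\,\omega_i$. As $k\to\infty$, the direct sums of the
$\Lambda_i$ are asymptotically very ample and locally splittable in the sense of
Auroux. By \cite[Theorem 1.1]{Au}, asymptotically holomorphic sections of such
bundles can be made uniformly transverse to zero by arbitrarily $C^1$--small
perturbations. Apply this to each partial sum in turn; uniform transversality is
$C^1$--open. For large $k$ we get sections $u_i$ of $\Lambda_i$, and constants
$C,\eta>0$ independent of $k$, such that:
\begin{enumerate}
\item $|u_i|_{C^2}\le C$ and $|\bar\partial u_i|_{C^1}\le Ck^{-1/2}$.
\item For each set $I$ of indices, wherever $u_I=(u_i)_{i\in I}$ has norm at most
$\eta$, the derivative $\nabla u_I$ has a right inverse of norm at most $1/\eta$.
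\end{enumerate}
So the surfaces $\Sigma_i=u_i^{-1}(0)$ are symplectic, linearly independent, and
transverse, with no triple points. At a node, the complex structure which makes
$(\nabla u_i,\nabla u_j)$ complex linear is $O(k^{-1/2})$--close to $J$, and
hence is tame.

\subsection{The complement is Weinstein up to homotopy}

On $M\setminus D$ put $m=\min_i|u_i|$ and
\[
\varphi=-\frac1{2\pi}\sum a_i\log|u_i|,\qquad
\lambda_u=-\frac1{2\pi}\sum a_i\operatorname{Im}\frac{\nabla u_i}{u_i},\qquad
\lambda_\varphi=-d\varphi\circ J .
\]
Then $d\lambda_u=k'\omega$. The difference $\lambda_u-\lambda_\varphi$ is linear
in the $\bar\partial u_i/u_i$, so
\begin{equation}\label{est}
|\lambda_u-\lambda_\varphi|=O(k^{-1/2}/m),\qquad
|d\lambda_u-d\lambda_\varphi|=O(k^{-1/2}/m^2).
\end{equation}
There are also $c,\eta'>0$, independent of $k$, such that
\begin{equation}\label{grad}
|d\varphi|\ge c/m\quad\text{wherever } m\le\eta' .
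\end{equation}
To see this, apply (2) at the given point with $I=\{i:|u_i|\le\eta/N\}$. We get a
vector of length at most $1/\eta$ along which the smallest $|u_i|$ has derivative
1, and the other $u_j$ with $j\in I$ have derivative 0. The terms with
$j\notin I$ contribute $O(1)$.

Let $W=\{\varphi\le-\frac1{2\pi}\log\eta'\}$. Outside the interior of $W$ we have
$m\le\eta'$, and on $W$ the function $m$ is bounded below independently of $k$.
For large $k$, \eqref{lyap}, \eqref{est} and \eqref{grad} now give three facts.
\begin{itemize}
\item The segment from $\lambda_u$ to $\lambda_\varphi$ consists of forms whose
differentials tame $J$ on $W$, and whose Liouville fields point outward along
$\partial W$.
\item After a small perturbation of $\varphi$ to a Morse function,
$(W,\lambda_\varphi,\varphi)$ is a Weinstein domain.
\item Outside $W$ the Liouville field of $\lambda_u$ increases $\varphi$. So all
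large sublevel sets of $\varphi$, with the form $\lambda_u$, have the same
completion as $(W,\lambda_u)$.
\end{itemize}

The same argument applies to a single section $u_i$. It shows that the complement
of a neighborhood of $\Sigma_i$ is built from handles of index at most 2. This
complement is connected, so its boundary is, and so is $\Sigma_i$. By adjunction,
$2g(\Sigma_i)-2=k^2[\omega]^2+O(k)>0$. From now on $k$ is fixed, and we write
$\omega$ for $k'\omega$.

\subsection{Passing to an adapted form}

We first make the nodes orthogonal, as in Gompf \cite{Go}. In Darboux coordinates
$(x,y)\in\R^2\times\R^2$ at a node, write $\Sigma_i=\{x=0\}$ and
$\Sigma_j=\{y=G(x)\}$. The intersection is positive, so $\det dG>-1$. Let
$\chi(x)$ be a cutoff function, equal to 1 near 0, with small support and with
$|x|\,|d\chi|$ small. The isotopy $(x,y)\mapsto(x,y-t\chi(x)G(x))$, cut off in
$y$, fixes $\Sigma_i$. It moves $\Sigma_j$ through symplectic surfaces to one
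orthogonal to $\Sigma_i$. Lift it to the $\Lambda_i$ and push the sections
forward, keeping the connections fixed. We get sections $u_i^t$, curves $D^t$,
functions $\varphi^t$ and primitives $\lambda_u^t$ of $\omega$.

At the node, the complex structure which makes $(\nabla u_i^t,\nabla u_j^t)$
complex linear has the form
\[
J^t=\begin{pmatrix}j'&0\\(1-t)(Aj'-jA)&j\end{pmatrix},\qquad A=dG(0),
\]
with $j$ and $j'$ positively oriented. It is tame for $t=0$ and $t=1$, hence for
all $t$. Extend it to a family of tame structures on $M$ for which $\nabla u_i^t$
is complex linear along $\Sigma_i^t$. There is no obstruction: at a smooth point
of $D^t$ we are prescribing an invariant symplectic plane and the structure on
the quotient, which leaves a contractible choice. Now
$\bar\partial u_i^t=O(|u_i^t|)$. So $\lambda_u^t+d\varphi^t\circ J^t$ is bounded,
while $|d\varphi^t|\to\infty$ at $D^t$. By \eqref{lyap}, the pairs
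$(\{\varphi^t\le C'\},\lambda_u^t)$ form a family of Liouville domains for every
large $C'$.

The curve $D^1$ carries an adapted form $\lambda$ with weights $a_i$
\cite[\S3 and Lemma 4.1]{Op}. We recall the construction. By the symplectic
neighborhood theorem, starting from product charts at the nodes,
$\omega=p_i^*\sigma+d(R_iA_i)$ near $\Sigma_i^1$. We may take the complex
structure on the normal bundle to be the one given by $\nabla u_i^1$. Since
\[
\int_{\Sigma_i^1}(\sigma+a_i\,dA_i)=\omega(\Sigma_i)-a_i\Sigma_i^2
=\sum_{j\ne i}a_j\,\Sigma_i\cdot\Sigma_j,
\]
the integrand has a primitive $\beta_i$ away from the nodes which equals
$(R_j-a_j)\,d\vartheta_j$ near each of them. This defines an adapted form
$\lambda'$ near $D^1$. If $\chi$ is a cutoff function equal to 1 near $D^1$, then
$\omega-d(\chi\lambda')$ extends by zero over $D^1$ and represents
$[\omega]-\sum a_i\mathrm{PD}[\Sigma_i]=0$. So it equals $d\mu$, with $\mu$
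closed near $D^1$. After subtracting an exact form, $\mu$ vanishes near the nodes
and is pulled back by $p_i$ near $\Sigma_i^1$. Then $\lambda=\chi\lambda'+\mu$ is
adapted.

By our choice of normal complex structure, $\lambda-\lambda_u^1$ is bounded. So
\eqref{lyap} also applies to the segment between these two forms. Altogether, for
large $C'$, the Liouville field of $\lambda$ increases $\varphi^1$ outside
$W'=\{\varphi^1\le C'\}$, and $(W',\lambda)$ is Liouville homotopic to a
Weinstein domain.

\subsection{The skeleton}

Homotopic Liouville domains have completions which are isomorphic after one
Liouville form is changed by a compactly supported exact form
\cite[Proposition 11.8]{CE}. So there is a compactly supported $df$ on the
completion of $(W',\lambda)$ such that $\lambda+df$ is the Liouville form of a
completed Weinstein domain. Pull it back by the time $T$ Liouville flow of
$\lambda$, and multiply by $e^{-T}$. For large $T$ this moves the support of $df$
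into the interior of $W'$.

Then $\lambda+df$ is an adapted form on $M\setminus D^1$, and its skeleton
$L\subset W'$ is that of a Weinstein domain. Every trajectory outside $L$ leaves
$W'$ and approaches $D^1$. It arrives in finite time, because $VR_i=R_i-a_i$
there. Backward trajectories stay in compact subsets of $M\setminus D^1$. Hence
$M\setminus L$ is a plumbed disc bundle over $D^1$. This proves Theorem
\ref{exist}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
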